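# Packing Hamilton cycles with Dirac's switch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christofides, Kühn and Osthus determined asymptotically how many edge-disjoint Hamilton cycles are guaranteed by minimum degree $\delta\ge(1/2+\alpha)n$, both in general and for almost regular graphs. We give a short elementary proof of their results. We first pack linear forests. We then scrap a few of them at random and use their edges to repair the others, by the switch from the textbook proof of Dirac's theorem. The only results quoted are the max-flow min-cut theorem, König's edge-colouring theorem and Chernoff's inequality.

## 1. Introduction

Let $h(G)$ be the maximum number of edge-disjoint Hamilton cycles in a graph $G$. Christofides, Kühn and Osthus [3] gave the following asymptotic answers to two questions of Nash-Williams.

**Theorem 1** ([3]). *For every $\alpha>0$ there is $n_0$ such that every graph $G$ on $n\ge n_0$ vertices, with minimum degree $\delta\ge(1/2+\alpha)n$ and maximum degree $\Delta$, satisfies the following.*

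**(a)** $h(G)\ge \frac14\big(\delta-\alpha n+\sqrt{n(2\delta-n)}\big)$. *In particular, $h(G)\ge n/8$.*

**(b)** *If $\Delta\le\delta+\alpha^2n/5$, for instance if $G$ is regular, then $h(G)\ge(\delta-\alpha n)/2$.*

*Part (a) is asymptotically sharp:*

**(c)** *For all integers $n/2<\delta<n$, some $n$-vertex graph $G$ of minimum degree $\delta$ has $h(G)\le\frac14\big(\delta+2+\sqrt{n(2\delta-n)}\big)$.*

### Previous work

The proof in [3] uses the regularity lemma, Tutte's factor theorem, permanent estimates and rotation–extension. Hartke and Seacrest [9] used random partitions to prove (a) without the regularity lemma and with better error terms. Exact results for large $n$ were later obtained by Kühn and Osthus [12], by Kühn, Lapinskas and Osthus [11], and, down to $\delta\ge n/2$, by Csaba, Kühn, Lo, Osthus and Treglown [5]. These rest on the much deeper theory of Hamilton decompositions of robust expanders.

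The simplest earlier route to Theorem 1 that we know is due to Ferber, Krivelevich and Sudakov [8]. They proved that $h(G)\ge(1-o(1))r/2$ when $\delta(G)\ge(1/2+\alpha)n$, where $r$ is the largest even degree of a regular spanning subgraph. They set aside an expanding subgraph, find 2-factors with few cycles in the remainder, and merge the cycles by rotation–extension. The first two steps use the permanent theorems of Brègman and of Egorychev and Falikman. To deduce Theorem 1 one also needs a lower bound on $r$, which [3] obtains from Tutte's theorem by a case analysis.

### What is new

We prove all of Theorem 1 without the regularity lemma, permanents, Tutte's theorem, expanders or rotation–extension. The proof goes through the following statement. A *fractional $r$-factor* of $G$ is a function $w:E(G)\to[0,1]$ whose values sum to the real number $r$ at every vertex.

**Theorem 2.** *Let $n$ be sufficiently large. If an $n$-vertex graph $G$ has minimum degree at least $n/2+n^{12/13}$ and has a fractional $r$-factor, then $h(G)\ge r/2-n^{12/13}$.*

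This also gives the theorem of [8], with polynomial error terms. We have not optimised the exponent.

The new ingredient is Lemma 3. It turns *any* packing of nearly Hamiltonian linear forests in which no vertex is an end too often into almost as many Hamilton cycles. No edges are reserved in advance. The spare edges are chosen at random *after* the forests, so a single Dirac switch is enough to close each gap.

The other two steps adapt known ideas, and we prove them in full. Lemma 4 is a standard random-partition construction, as used for linear arboricity in [7]; see also [9]. Lemma 5 is a version of Csaba's bipartite factor bound [4] that takes the maximum degree into account. In Lemma 3, adding artificial edges and then switching them out is the closure idea of Bondy and Chvátal [2]. Random colour classes were used as a supply of spare edges, in a different problem, in [1].

### Tools

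Logarithms are natural. A *linear forest* in $G$ is a spanning subgraph whose components are paths, possibly single vertices. We use the max-flow min-cut theorem with real capacities, and the following two facts.

* **König's theorem.** The edges of a bipartite graph of maximum degree at most $m$ can be partitioned into $m$ possibly empty matchings.
* **Chernoff's inequality** (see [10, Chapter 2]). If $X$ is a sum of independent $\{0,1\}$-valued random variables and $\mu=\mathbb EX$, then $\mathbb P(|X-\mu|\ge\lambda)\le2\exp\big(-\lambda^2/(2\mu+\lambda)\big)$ for all $\lambda>0$.

## 2. From linear forests to Hamilton cycles

Let $G$ have $n$ vertices and minimum degree $\delta$. Let $C$ be a Hamilton cycle of the *complete* graph on $V(G)$, and let $xy$ be an edge of $C$. Write $C-xy=v_1v_2\dots v_n$ with $v_1=x$ and $v_n=y$. If $2\le j\le n-2$ and both $xv_{j+1}$ and $yv_j$ are edges of $G$, then
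$$C-xy-v_jv_{j+1}+xv_{j+1}+yv_j$$
is again a Hamilton cycle of the complete graph. We call this operation a *switch at $xy$*, with *new edges* $xv_{j+1}$ and $yv_j$. Different switches at $xy$ have no new edge in common.

Each of the conditions $xv_{j+1}\in E(G)$ and $yv_j\in E(G)$ holds for at least $\delta$ values of $j\in\{1,\dots,n-1\}$. Hence, as in the usual proof of Dirac's theorem [6],
$$\text{there are at least }2\delta-n-1\text{ switches at }xy. \tag{1}$$

**Lemma 3.** *Let $n\ge3$, $\varepsilon>0$ and $T\ge1$ satisfy $\varepsilon^4n\ge300\,T\log n$. Let $G$ be an $n$-vertex graph with minimum degree at least $(1/2+\varepsilon)n$. Suppose that $F_1,\dots,F_k$ are edge-disjoint linear forests in $G$ whose union has minimum degree at least $2k-T$. Then $h(G)\ge k-3\varepsilon n$.*

**Proof.** The hypotheses imply $\varepsilon<1/2$, $2T+1\le\varepsilon n$ and $k\le n$. Put $t=T/\varepsilon$.

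Extend each $F_i$ to a Hamilton cycle $C_i$ of the complete graph on $V(G)$, and mark the added edges of $C_i$ as *gaps*. Counting over all the cycles, a vertex $v$ lies in $\sum_i(2-d_{F_i}(v))\le T$ gaps. So there are at most $nT$ gaps in total, and at most $\varepsilon n$ of the cycles have more than $t$ gaps.

*The random choice.* Make the following choices independently. *Scrap* each forest with probability $\varepsilon$. For each edge of $G$, choose one of its two ends uniformly at random as its *owner*.

An edge of $G$ is *free* if it lies in no unscrapped forest. A switch at $xy$ is *good* if both new edges are free, the new edge at $x$ is owned by $x$, and the new edge at $y$ is owned by $y$. Each switch is good with probability at least $\varepsilon^2/4$.

A *position* is a triple $(C,xy,S)$, where $C$ is obtainable from some $C_i$ by at most $t$ switches, $xy$ is an edge of $C$, and $S$ is a set of at most $2T$ edges of $G$. The set of positions does not depend on the random choices, and its size is at most
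$$k\cdot n^{2t}\cdot n\cdot n^{4T}\le n^{8t}.$$
We claim that the following holds with probability greater than $1/2$.

> $(*)$ For every position $(C,xy,S)$, the cycle $C$ has a good switch at $xy$ with no new edge in $S$.

Fix a position. By (1), at least $2\varepsilon n-1-2T\ge\varepsilon n$ switches at $xy$ have no new edge in $S$. Say that two of them *clash* if some forest $F_i$ contains a new edge of each. The new edges of a switch lie in at most two forests, and each forest has at most four edges meeting $\{x,y\}$. So each switch clashes with at most six others, and we can greedily select at least $\varepsilon n/7$ of these switches with no two clashing.

The events that the selected switches are good depend on disjoint sets of random choices, so they are independent. The probability that none occurs is at most
$$(1-\varepsilon^2/4)^{\varepsilon n/7}\le e^{-\varepsilon^3n/28}\le n^{-10t}.$$
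Thus $(*)$ fails with probability at most $n^{-2t}<1/2$, as claimed.

By Markov's inequality, with probability at least $1/2$ at most $2\varepsilon n$ forests are scrapped. Fix an outcome for which this and $(*)$ both hold.

*The repair.* Keep those cycles $C_i$ that have at most $t$ gaps and whose forests were not scrapped. There are at least $k-3\varepsilon n$ of them. While some kept cycle $C$ still has a gap $xy$, do the following.

> Let $S$ be the set of edges owned by $x$ or $y$ that have been inserted by earlier switches, in any of the cycles. Apply to $C$ a good switch at $xy$ with no new edge in $S$. The two new edges are not marked as gaps.

We check that this is always possible. Each switch removes a gap and creates none, so each cycle undergoes at most $t$ switches. An edge owned by a vertex $v$ is inserted only when we switch at a gap containing $v$, and then exactly one such edge is inserted. This happens at most $T$ times for each $v$, so $|S|\le2T$. Hence $(C,xy,S)$ is a position, and $(*)$ supplies the switch.

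At the end, the cycle obtained from $C_i$ consists of edges of $F_i$ and inserted edges. The inserted edges are free edges of $G$, and by the choice of $S$ no edge is inserted twice. So the kept cycles have become edge-disjoint Hamilton cycles of $G$. ∎

## 3. Finding the linear forests

**Lemma 4.** *Let $n$ be sufficiently large, and let $G$ be an $n$-vertex graph with a fractional $r$-factor $w$. Then, for some $k\ge r/2$, there are $k$ edge-disjoint linear forests in $G$ whose union has minimum degree at least $2k-5n^{2/3}\log n$.*

**Proof.** Put
$$p=\lceil n^{1/3}\rceil,\qquad \mu=\frac r{2p}\le\frac{n^{2/3}}2,\qquad \lambda=n^{1/3}\log n,\qquad m=\lceil\mu+\lambda\rceil.$$
Form a spanning subgraph $H$ of $G$ by keeping each edge $e$ with probability $w(e)$. Put each vertex into one of $2p$ parts $V_a$, $a\in\mathbb Z_{2p}$, uniformly at random. All these choices are independent.

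For a vertex $v$ and an index $a$, the number of $H$-neighbours of $v$ in $V_a$ is a sum of independent indicators with mean $\mu$. By Chernoff's inequality, it differs from $\mu$ by more than $\lambda$ with probability at most $2e^{-(\log n)^2/2}$. We may therefore fix an outcome in which all $2pn$ of these numbers lie in $[\mu-\lambda,\mu+\lambda]$.

For each pair $\{a,b\}$ of distinct indices, König's theorem partitions the edges of $H$ between $V_a$ and $V_b$ into matchings $M_{ab}^1,\dots,M_{ab}^m$.

The complete graph on $\mathbb Z_{2p}$ decomposes into Walecki's $p$ Hamilton paths
$$P_j=(j,\ j+1,\ j-1,\ j+2,\ j-2,\ \dots,\ j+p),\qquad 0\le j<p.$$
Indeed, the edges of $P_j$ are exactly the pairs with sum $2j$ or $2j+1$. For $0\le j<p$ and $1\le i\le m$, let $F_{ij}$ be the spanning subgraph of $G$ with edge set
$$\bigcup_{ab\in E(P_j)}M^i_{ab}.$$
Order the parts along $P_j$. In $F_{ij}$, each vertex has at most one neighbour in the next part, at most one in the previous part, and no others. So $F_{ij}$ is a linear forest.

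These $k=pm\ge r/2$ forests partition the edges of $H$ that join different parts. Their union thus has minimum degree at least $(2p-1)(\mu-\lambda)$. Finally,
$$2k-(2p-1)(\mu-\lambda)\le\mu+4p\lambda+2p\le5n^{2/3}\log n. \qquad ∎$$

**Proof of Theorem 2.** Apply Lemma 3 to the forests from Lemma 4, with $T=5n^{2/3}\log n$ and $\varepsilon=n^{-1/13}/3$. For large $n$ we have $\varepsilon^4n=n^{9/13}/81\ge300\,T\log n$, since $9/13>2/3$. Hence $h(G)\ge r/2-n^{12/13}$. ∎

## 4. Finding the fractional factor

Fix integers $n/2<\delta<n$, and put $q=\sqrt{n(2\delta-n)}$ and $z_0=(n+q)/2$. For real $z>n/2$ define
$$f(z)=\frac{z(z+\delta-n)}{2z-n}=\delta-\frac{(n-z)(z-\delta)}{2z-n}. \tag{2}$$
Substituting $b=2z-n$ gives $f(z)=\delta/2+(b+q^2/b)/4$, and hence
$$f(z)=\frac{\delta+q}2+\frac{(z-z_0)^2}{2z-n}. \tag{3}$$

**Lemma 5.** *Every $n$-vertex graph $G$ with minimum degree $\delta>n/2$ and maximum degree $\Delta$ has a fractional $r$-factor, where $r=\min_{\delta\le z\le\Delta}f(z)$.*

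**Proof.** Form a network with a source, a sink, and two copies $v',v''$ of each vertex $v$. Add an arc of capacity $r$ from the source to each $v'$, and from each $v''$ to the sink. For each edge $uv$ of $G$, add arcs $u'v''$ and $v'u''$ of capacity $1$. A flow of value $rn$ yields a fractional $r$-factor: let $w(uv)$ be the average of the flows on $u'v''$ and $v'u''$.

For $X,Y\subseteq V(G)$, let $e(X,Y)$ count the ordered pairs $(u,v)\in X\times Y$ with $uv\in E(G)$. The cuts of the network have capacities $r(n-|X|)+e(X,Y)+r(n-|Y|)$. By the max-flow min-cut theorem, it suffices to show that
$$e(X,Y)\ge r(|X|+|Y|-n)\qquad\text{for all }X,Y.$$

By symmetry assume $|X|\le|Y|$. Put $x=|X|$, $s=n-|Y|$ and $z=\min(x,\Delta)$. We must show $e(X,Y)\ge r(x-s)$, so we may assume $x>s$. Each of the $s$ vertices outside $Y$ has at most $z$ neighbours in $X$. Therefore
$$\frac{e(X,Y)}{x-s}\ge\frac{\delta x-sz}{x-s}=\delta-\frac{s(z-\delta)}{x-s}.$$
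If $z\le\delta$, the right side is at least $\delta=f(\delta)\ge r$. Otherwise $\delta<z\le\Delta$. Then $s\le n-x\le n-z$ and $x-s\ge2z-n>0$, so by (2) the right side is at least $f(z)\ge r$. ∎

## 5. Proof of Theorem 1

For (a) and (b), take $n_0$ large enough that Theorem 2 applies and $n^{12/13}\le\alpha n/4$ for all $n\ge n_0$. Theorem 2 and Lemma 5 give
$$h(G)\ge\frac12\min_{\delta\le z\le\Delta}f(z)-\frac{\alpha n}4. \tag{4}$$

**(a)** By (3), $f(z)\ge(\delta+q)/2$. So (4) gives $h(G)\ge(\delta+q-\alpha n)/4\ge n/8$.

**(b)** By (2), for $\delta\le z\le\Delta$ we have
$$f(z)\ge\delta-\frac{(n/2)(\alpha^2n/5)}{2\alpha n}=\delta-\frac{\alpha n}{20}.$$
So (4) gives $h(G)\ge(\delta-\alpha n)/2$.

**(c)** We use the construction from [3]. If $\delta=n-1$, then $q\ge n-2$ and $h(K_n)\le(n-1)/2\le(\delta+2+q)/4$.

If $\delta\le n-2$, then $2\delta-n\le q<n-2$, so $\delta\le z_0<n-1$. Let $z$ be the even number among $\lfloor z_0\rfloor$ and $\lfloor z_0\rfloor+1$. Then $\delta\le z\le n-1$ and $|z-z_0|\le1$.

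Take a $(z+\delta-n)$-regular graph $B$ on $z$ vertices, which exists because $z$ is even and $0\le z+\delta-n<z$. Join it completely to an independent set $A$ of $n-z$ further vertices. The resulting graph $G$ has minimum degree $\delta$. Every Hamilton cycle of $G$ has exactly $2(n-z)$ edges meeting $A$, and hence exactly $2z-n$ edges in $B$. By (2) and (3),
$$h(G)\le\frac{|E(B)|}{2z-n}=\frac{f(z)}2\le\frac{\delta+q+2}4. \qquad ∎$$

## References

1. N. Alon, A. Pokrovskiy and B. Sudakov, Random subgraphs of properly edge-coloured complete graphs and long rainbow cycles, *Israel J. Math.* 222 (2017), 317–331.
2. J. A. Bondy and V. Chvátal, A method in graph theory, *Discrete Math.* 15 (1976), 111–135.
3. D. Christofides, D. Kühn and D. Osthus, Edge-disjoint Hamilton cycles in graphs, *J. Combin. Theory Ser. B* 102 (2012), 1035–1060. arXiv:0908.4572.
4. B. Csaba, Regular spanning subgraphs of bipartite graphs of high minimum degree, *Electron. J. Combin.* 14 (2007), N21. arXiv:0708.0202.
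5. B. Csaba, D. Kühn, A. Lo, D. Osthus and A. Treglown, Proof of the 1-factorization and Hamilton decomposition conjectures, *Mem. Amer. Math. Soc.* 244 (2016). arXiv:1401.4159.
6. G. A. Dirac, Some theorems on abstract graphs, *Proc. London Math. Soc.* (3) 2 (1952), 69–81.
7. A. Ferber, J. Fox and V. Jain, Towards the linear arboricity conjecture, *J. Combin. Theory Ser. B* 142 (2020), 56–79. arXiv:1809.04716.
8. A. Ferber, M. Krivelevich and B. Sudakov, Counting and packing Hamilton cycles in dense graphs and oriented graphs, *J. Combin. Theory Ser. B* 122 (2017), 196–220. arXiv:1212.4667.
9. S. G. Hartke and T. Seacrest, Random partitions and edge-disjoint Hamiltonian cycles, *J. Combin. Theory Ser. B* 103 (2013), 742–766.
10. S. Janson, T. Łuczak and A. Ruciński, *Random Graphs*, Wiley, 2000.
11. D. Kühn, J. Lapinskas and D. Osthus, Optimal packings of Hamilton cycles in graphs of high minimum degree, *Combin. Probab. Comput.* 22 (2013), 394–416. arXiv:1211.3263.
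12. D. Kühn and D. Osthus, Hamilton decompositions of regular expanders: applications, *J. Combin. Theory Ser. B* 104 (2014), 1–27. arXiv:1203.0659.
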